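# Beyond the Morse system for prescribed Webster curvature on the CR sphere

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $S=S^{2n+1}\subset\mathbb C^{n+1}$ with $n\ge2$. Put $\theta_\zeta(Y)=\operatorname{Im}(Y\cdot\bar\zeta)$ and $H=\ker\theta$. Normalize the sub-Laplacian by $-\Delta_b\zeta_j=\frac n2\zeta_j$, and set $q=2+\frac2n$, $L=1-\frac4{n^2}\Delta_b$. A positive function $f$ is the Webster curvature of a contact form conformal to the standard one exactly when
$$Lu=fu^{q-1},\qquad u>0\tag{1}$$
has a solution. We then call $f$ *realizable*.

Throughout, $f$ is a smooth positive Morse function with $\Delta_bf\neq0$ at its critical points. Let $C_\pm$ be the set of critical points with $\pm\Delta_bf>0$, and let $\iota(x)=2n+1-\operatorname{ind}(f,x)$. Let $m_j$ and $m_j^+$ count the points with $\iota=j$ in $C_-$ and $C_+$ respectively. Put
$$\rho=(\max f/\min f)^n,\qquad w=f^{-n}/(2n+2).$$
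The *Morse system* is
$$m_j=\delta_{j0}+k_{j-1}+k_j\quad(0\le j\le 2n+1),\qquad k_{-1}=k_{2n+1}=0.\tag{M}$$

### Previous results

Malchiodi and Uguzzoni [MU] proved existence for $f$ close to a constant, under an index count. Ho [Ho], following Chen and Xu [CX], proved:

> If $\rho<2$ and (M) has no solution with $k_j\ge0$, then $f$ is realizable.

To my knowledge this is still the best criterion in terms of critical point counts for Morse functions when $n\ge2$. Yacoub [Y] gives criteria based on critical points at infinity and their intersection numbers. Afeltra [A] treats $n=1$. Qiang, Tang and Wang [QTW] prove a degree criterion without pinching, under flatness of order at least $2n$, which excludes Morse functions here.

In the Riemannian problem, Malchiodi and Mayer [MM] showed that in dimensions at least five, two critical points with negative Laplacian suffice. Their pinching corresponds to $\rho\le\sqrt{3/2}$.

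### New results

We use an invariant with no Riemannian counterpart. Suppose $\operatorname{Hess}f(x)$ is nondegenerate on $H_x$. Then a unique vector $\ell_x$ satisfies $\theta(\ell_x)=1$ and $\operatorname{Hess}f(\ell_x,H_x)=0$. Call $x$ **vertical** if $\operatorname{Hess}f(\ell_x,\ell_x)>0$. Local maxima are never vertical. Let $\nu_j$ count the vertical points of $C_-$ with $\iota=j$. We assume:

**(N)** $\operatorname{Hess}f|_H$ is nondegenerate at each point of $C_-$. If $n=2$, no point of $C_-$ is vertical.

For $n\ge3$ this condition is generic. We also assume $|C_-|\ge2$, as Ho's hypothesis forces. Let $w_0\le w_1$ be the two smallest values of $w$ on $C_-$, counted with multiplicity.

Ho derives his theorem from the following statement of [Ho, Part II], given here in our normalization.

**(★)** If $\rho<2$ and $f$ is not realizable, then for some $c\in(\max w,2w_0)$ the set of smooth $u>0$ with $(\int uLu)^{n+1}\le(2n+2)\,c\,(\int fu^q)^n$ is contractible.

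**Theorem A.** *Assume (N). Let $\rho\le\frac{1+\sqrt5}2$, or let $\rho<2$ and grant (★). If (M) has no solution with*
$$0\le k_j\le\nu_{j+1},$$
*then $f$ is realizable. If $\rho\le\frac32$, then $f$ is realizable unless $k_j=\nu_{j+1}$ solves (M).*

**Theorem B.** *Assume (N) and $\max w<w_0+w_1$, which is weaker than $\rho<2$. Then $f$ is realizable unless there are integers $0\le k_j\le\nu_{j+1}$ and $0\le l_j\le m^+_{j-1}$ with*
$$m_j=\delta_{j0}+k_{j-1}+k_j+l_j\qquad(k_{-1}=m_{-1}^+=0).$$
*In particular, $f$ is realizable if $m_0>1+\nu_1$.*

**Theorem C.** *Assume (N), and that no point of $C_-$ is vertical. Then $f$ is realizable in either of these cases:*

1. *$\rho<1+w_0/w_1$.*
2. *Two local maxima $x,x'$ are joined by a path on which $w<w_0+\max(w(x),w(x'))$. No bound on $\rho$ is required.*

**Scope.** Under (N), Theorem A strictly weakens Ho's Morse hypothesis and covers cases where the index count gives nothing. When $C_-$ has no vertical points, it requires only $|C_-|\ge2$.

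Statement (★) is used only in Theorem A, and only for $\frac{1+\sqrt5}2<\rho<2$. I separate this range because [MM] question the proof of the corresponding step in [CX], and I do not reprove (★). Everything else is independent of it and produces a solution of energy $\frac1{2n+2}\int uLu\le3\max w$. Nothing new is claimed when (N) fails.

**Example.** Let $f=b+\operatorname{Re}\zeta_{n+1}+\frac c2(\operatorname{Re}\zeta_1)^2$ with $b>1$ and $1<c<2n$. Then $C_-$ consists of two maxima, of height $b+\frac12(c+c^{-1})$, and one non-vertical saddle, of height $b+1$. System (M) is solvable with $k_j\ge0$, so Ho's theorem never applies. Theorem C gives a solution whenever
$$b+\tfrac12(c+c^{-1})<2^{1/n}(b+1).$$
Since $\min f=b-1$, this allows arbitrarily large $\rho$. Section 8 shows that a vertical saddle behaves differently.

**Method.** We use subcritical approximation, as in [MM]. We find that bubbles can cluster along the Reeb direction, exactly at vertical points. The operation $\sqrt{u^2+v^2}$ makes the chains on the sublevel sets into an algebra with divided powers, and its Leibniz rule constrains the Morse complex. This use of subadditivity is inspired by the barycenter method of Bahri and Coron [BC].

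## 2. Sums of bubbles

Integrals use the rotation-invariant probability measure. Let $\mathcal H$ be the Folland–Stein space with inner product $\langle u,v\rangle=\int uLv$. For small $\tau\ge0$ put
$$p=q-\tau\in(2,3],\qquad J(u)=\tfrac12\|u\|^2-\tfrac1p\int fu_+^p.$$
For $\tau>0$, $J$ satisfies the Palais–Smale condition. Let $d(\zeta,\xi)=|1-\zeta\cdot\bar\xi|^{1/2}$, so that $d^2\le|\zeta-\xi|\le\sqrt2\,d$. The letter $X$ denotes an infinitesimal unitary rotation of bounded size. It commutes with $L$.

For $a=\sqrt{1-s}\,\xi$, the *bubble* is
$$U_{\xi,s}=s^{n/2}|1-\zeta\cdot\bar a|^{-n}\asymp s^{n/2}(s+d(\zeta,\xi)^2)^{-n}.$$
Bubbles are the images of $1$ under CR automorphisms, which act isometrically on $\mathcal H$ and $L^q$. They are the only positive solutions of $LU=U^{q-1}$ in $\mathcal H$ [JL]. The function $U^q$ is the Poisson–Szegő kernel, so it reproduces pluriharmonic functions [R]. Also $\int d^kU^q\le Cs^{k/2}$ for $k<2n+2$.

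Let $E_U$ be the span of $U$ and its derivatives in $a$. Each such derivative satisfies $LZ=(q-1)U^{q-2}Z$. For $Z\in E_U$,
$$|Z|\le C\|Z\|U,\qquad |LZ|+s|XLZ|\le C\|Z\|U^{q-1},\qquad s|XU|\le CU.\tag2$$
The eigenvalues of $L$ are $(1+\frac{2j}n)(1+\frac{2k}n)$ for $j,k\ge0$. Hence
$$\|v\|^2\ge(1+\tfrac4n)\int U^{q-2}v^2\qquad(v\perp E_U).\tag3$$

For two bubbles put $\epsilon_{ij}=\langle U_i,U_j\rangle$. Moving $U_i$ to $1$ gives
$$\epsilon_{ij}=e^{n/2}\,{}_2F_1(\tfrac n2,\tfrac n2;n+1;1-e),\qquad e=\frac{s_is_j}{|1-a_i\cdot\bar a_j|^2};$$
see [R, 1.4.10 and 2.2.2]. Thus $\epsilon_{ij}\asymp(s_is_j)^{n/2}(s_i+s_j+d(\xi_i,\xi_j)^2)^{-n}$. As $s_i,s_j,\epsilon_{ij}\to0$,
$$s_i\partial_{s_i}\epsilon_{ij}=O(\epsilon_{ij}),\qquad s_i\partial_{s_i}\epsilon_{ij}=(\tfrac n2+o(1))\epsilon_{ij}\ \text{ if }s_i=O(s_j).\tag4$$
After the same move, $U_j\le C\epsilon_{ij}d^{-2n}$. Hölder's inequality and direct integration give
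$$\int|h|U_i^{q-1}U_j\le C\epsilon_{ij}\|h\|_{L^{n+2}(U_i^q)},\qquad \|U_iU_j\|_{q/2}\le C\epsilon_{ij}|\log\epsilon_{ij}|.\tag5$$

A *configuration* is a sequence, with its index suppressed, of numbers $\tau\to0$ and sums $\bar u=\sum_{i=1}^N\alpha_iU_i$ such that
$$\alpha_i\asymp1,\quad s:=\max s_i\to0,\quad\epsilon:=\max_{i\ne j}\epsilon_{ij}\to0,\quad \mu_i:=f(\xi_i)\alpha_i^{p-2}s_i^{n\tau/2}\to1.$$
We pass to subsequences freely. In Sections 2 and 3, $f$ may vary along a $C^\infty$-convergent sequence.

The spaces $E_{U_i}$ are asymptotically orthogonal. Let $E$ be their sum. We use the standard modulation statement, which follows from the implicit function theorem as in [BC]. Every $u$ within a fixed small distance of $\bar u$ is of the form $\bar u'+v$ with $v\perp E'$ small, uniquely up to permutation. The parameters change by $O(\|\operatorname{pr}_E(u-\bar u)\|)$, with the $a_i$ measured in the Bergman metric.

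Put
$$\omega=\tau+\sum_i\big(s_i+\sqrt{s_i}\,|\nabla f(\xi_i)|\big),\qquad\beta=-\frac{2\Delta_bf}{n^2f}.$$

**Lemma 1.** *For a small fixed $r_0$, the map $v\mapsto J(\bar u+v)$ is uniformly convex on $\{v\perp E,\ \|v\|\le r_0\}$. Its minimizer $v$ is $C^1$ in the parameters, and $u=\bar u+v$ satisfies*
$$\|v\|\le C\omega+o(\sqrt\epsilon),\qquad\|J'(u)\|\le C(\omega+\sqrt\epsilon+\max|\mu_i-1|),\tag6$$
$$J'(u)U_i=\alpha_i(1-\mu_i)+O(\omega+\epsilon),\tag7$$
$$J'(u)[s_i\partial_{s_i}U_i]=\frac{n\alpha_i\mu_i}{2q}(\beta(\xi_i)s_i-\tau)-\sum_{j\ne i}\alpha_js_i\partial_{s_i}\epsilon_{ij}+o(\epsilon)+O\big(\omega^2+(s+\tau)^{3/2}\big).\tag8$$

*Proof.* Write $V_i=\alpha_iU_i$. Then
$$fV_i^{p-2}=\mu_i(1+h_i)U_i^{q-2},\qquad 1+h_i=\frac f{f(\xi_i)}(s_i^{n/2}U_i)^{-\tau}.$$
Since $s_i^{n/2}U_i\asymp(1+d^2/s_i)^{-n}$, we have $h_i\to0$ in $L^r(U_i^q)$ for every finite $r$, and $\|h_i\|_{L^2(U_i^q)}\le C\omega$.

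Let $G=\sum_{j\ne l}U_jU_l$. Expanding around the largest $V_j$ and using $2<p\le3$ gives
$$\Big|\bar u^{p-1}-\sum V_j^{p-1}\Big|+|\bar u^{p-2}-V_i^{p-2}|V_i\le CG^{(p-1)/2},$$
$$\Big|\bar u^{p-1}-\sum V_j^{p-1}-(p-1)V_i^{p-2}\sum_{j\ne i}V_j\Big|V_i\le CG^{p/2}.$$
By (5), the first right side is $o(\sqrt\epsilon)$ in $L^{q/(q-1)}$, and the second has integral $o(\epsilon)$. In particular
$$J'(\bar u)=\sum\alpha_i(1-\mu_i)U_i+O(\omega)+o(\sqrt\epsilon)\quad\text{in }\mathcal H.$$

Take unit vectors $v\perp E$. Their weak limits $v_i$, after moving $U_i$ to $1$, satisfy (3). They also satisfy $\sum\|v_i\|^2\le1$, because the automorphisms diverge from each other. Therefore
$$\limsup\,(p-1)\int f\bar u^{p-2}v^2\le\frac{1+2/n}{1+4/n}<1.$$
Since $J''$ is uniformly continuous, this proves convexity, the $C^1$ dependence, and (6).

For bounded $Z\in E_{U_i}$ we have $\int U_i^{q-2}Zv=0$. The estimates above then give $J'(u)Z=J'(\bar u)Z+O(\omega^2)+o(\epsilon)$. By (5), $J'(V_j)Z=o(\epsilon)$ for $j\ne i$, and
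$$J'(\bar u)Z=J'(V_i)Z-(q-1)\sum_{j\ne i}\alpha_j\int U_i^{q-2}ZU_j+o(\epsilon).$$
This proves (7) and gives the interaction term in (8).

It remains to compute $J'(V)Z=-\alpha\mu\int hU^{q-1}Z$ for $Z=s\partial_sU$. Up to an error $O((s+\tau)^{3/2})$, we may replace $h$ by $f/f(\xi)-1-\tau\log(s^{n/2}U)$. The reproducing property gives
$$\int U^q\log U=-\tfrac n2\log s,\qquad\int U^q\operatorname{Re}(\zeta\cdot\bar\xi)=\sqrt{1-s}.$$
The average of $f$ over the unitary and antiunitary maps fixing $\xi$ is
$$f(\xi)+\tfrac2n\Delta_bf(\xi)\big(1-\operatorname{Re}(\zeta\cdot\bar\xi)\big)+O(d^3).$$
Differentiating the two identities in $s$ therefore gives
$$\int hU^{q-1}Z=\frac1q\Big(\frac{s\,\Delta_bf(\xi)}{nf(\xi)}+\frac{n\tau}2\Big)+O((s+\tau)^{3/2}).\qquad\square$$

## 3. The force on a bubble

Let $u=\bar u+v$ be as in Lemma 1. Take a small scale $D$ with $s/D\to0$, and put $\kappa=(s/D)^n$.

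A *cutoff at $\xi_i$* is a function $\chi=\chi_0(d(\cdot,\xi_i)^2/D)$, where $\chi_0$ is a fixed bump function equal to $1$ near $0$. We require every centre $\xi_j$ to stay at distance at least $c\sqrt D$ from $\operatorname{supp}\nabla\chi$.

Fix $\xi$ with $d(\xi,\xi_i)^2=O(D)$. Use Cayley coordinates $(z,t)$ centred at $\xi$, with $dt=\theta$ at $\xi$. *Rescaling* means passing to $(z/\sqrt D,t/D)$. Define
$$\mathcal B=J'(u)[\chi Xu]-\frac1p\int\chi\,(Xf)\,u_+^p.$$

**Lemma 2.**

(a) *$|\mathcal B|\le C(\kappa+\|v\|^2)\big(|\theta_\xi(X)|+\sqrt D\big)/D$.*

(b) *Suppose $D\to0$ and $\|v\|^2=o(\kappa)$. Suppose each rescaled centre either escapes to infinity or tends to a point $(0,t_j)$, and that $(0,t_i)$ is the only such point in the support of $\chi$. Put $c_j=\lim\alpha_j(s_j/s)^{n/2}$. Then, for a constant $A_n>0$,*
$$\mathcal B=\frac\kappa D\Big(A_n\theta_\xi(X)\sum_{j:\,t_j=t_i}\ \sum_{l:\,t_l\ne t_i}c_jc_l\,\partial_{t_j}|t_j-t_l|^{-n}+o(1)\Big).$$

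(c) *If $\xi_i$ is the only centre in $\operatorname{supp}\chi$, then*
$$\int\chi\,(Xf-Xf(\xi_i))\,u_+^p=O(s+\kappa+\|v\|^2).$$

*Proof.* Since $J'(u)\in E$, the function $Lu-fu_+^{p-1}$ is smooth and bounded by $C\sum U_j^{q-1}$. Subelliptic regularity justifies integrating by parts, which gives
$$\mathcal B=\int\tfrac4{n^2}(\nabla_bu\cdot\nabla_b\chi)Xu-(X\chi)\Big(\tfrac2{n^2}|\nabla_bu|^2+\tfrac12u^2-\tfrac1pfu_+^p\Big).\tag9$$

Put $\sigma^2=\kappa+\|v\|^2$ and $\tilde u=D^{n/2}u/\sigma$. Near the rescaled support of $\nabla\chi$, the function $\tilde u$ is bounded in $L^q$ and satisfies
$$|DL\tilde u|\le C\sigma^{q-2}(1+|\tilde u|^{q-1})+CD|\tilde u|.$$
Up to smooth positive factors, $DL$ is the Heisenberg sub-Laplacian. The potential $\sigma^{q-2}|\tilde u|^{q-2}$ tends to $0$ in $L^{n+1}$, so Moser iteration bounds $\tilde u$ locally in every $L^r$. The estimates of [FS] then bound its second horizontal derivatives, and hence $\partial_t\tilde u$, in $L^r$. After rescaling,
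$$X=D^{-1}\theta_\xi(X)\partial_t+O(D^{-1/2}).$$
Thus (9) gives (a).

In case (b), $DL\tilde u\to0$ in $L^2$ near $\operatorname{supp}\nabla\chi$. So $\tilde u\to\sum c_j\Gamma_j$ there, with two horizontal derivatives in $L^2$, where
$$\Gamma_j=\big|\tfrac12|z|^2-i(t-t_j)\big|^{-n}.$$
Only the gradient terms of (9) survive in the limit. For a smooth function $\phi$, those terms equal a positive constant times $\theta_\xi(X)\int(-\Delta_b\phi)\chi\,\partial_t\phi$.

Regularize the pole at $t_i$ by adding a small positive number to $\frac12|z|^2$. Its self-interaction vanishes by parity in $t-t_i$, and its negative sub-Laplacian tends to a positive Dirac mass. The remaining $\Gamma_l$ are harmonic on $\operatorname{supp}\chi$. This proves (b).

For (c), write $u=V_i+\phi$ on $\operatorname{supp}\chi$, where $\|\phi\|_q\le C\sigma$. The term $V_i^p$ contributes $O(s)$, by symmetry in the horizontal variables at $\xi_i$. The rest is at most
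$$C\int\chi\,\big(d\,U_i^{p-1}|\phi|+|\phi|^p\big)\le C(\sqrt s\,\sigma+\sigma^2).\qquad\square$$

## 4. Blow-up analysis

A *word* $\mathbf x=(x_1,\dots,x_N)$ is a finite multiset in $C_-$. It is *admissible* if only vertical points are repeated. Its *weight* and *degree* are
$$w(\mathbf x)=\sum w(x_i),\qquad|\mathbf x|=\sum(\iota(x_i)+1).$$
Put $\delta=\tau^{n/(n+2)}$ if $n\ge3$, and $\delta=\tau^{3/4}$ if $n=2$. In both cases $\tau|\log\tau|\ll\delta\ll\sqrt\tau$.

For an admissible word, introduce parameters $\lambda=(\hat\alpha_i,\hat s_i,y_i)_i$ by
$$\alpha_i=f(x_i)^{-n/2}+\delta\hat\alpha_i,\qquad s_i=\frac\tau{\beta(x_i)}+\delta\sqrt\tau\,\hat s_i,\qquad\xi_i=\exp_{x_i}(\delta y_i).\tag{10}$$
Put $t_i=\theta(y_i)$. Let $\Omega_{\mathbf x}$ be the convex open set where $t_i<t_j$ whenever $i<j$ and $x_i=x_j$.

**Proposition 3.** *Let $u\rightharpoonup0$ be a sequence of nonzero critical points of $J$, with $0\le\tau\to0$ and with curvature functions converging to $f$ in $C^\infty$. After passing to a subsequence:*

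(a) *$u=\bar u+v$ for a configuration with $s_i\asymp\tau$ for all $i$. In particular $\tau>0$.*

(b) *If the curvature function is $f$ throughout, then $\bar u$ has the form (10) for an admissible word $\mathbf x$, with $\lambda$ in a compact subset of $\Omega_{\mathbf x}$.*

*Proof.* **Step 1: decomposition.** By the profile decomposition [Be] (see also [PPT]), a bounded sequence in $\mathcal H$ is, up to an error small in $L^q$, a sum of weak limits moved by mutually diverging automorphisms. The squared norms of these profiles are summable.

Here each nonzero profile is nonnegative and solves $LV=cV^{q-1}$, where $c=\lim f(\xi_i)s_i^{n\tau/2}\le\max f$. So it equals $c^{-n/2}$ times a bubble, and there are finitely many profiles. Testing the equation against the error shows that the error tends to $0$ in $\mathcal H$. After modulation, $u=\bar u+v$ is as in Lemma 1.

Let $x_i=\lim\xi_i$. Lemma 2(a), with $D$ a small constant, gives $Xf(x_i)=0$ for all $X$. So $x_i$ is a critical point, and $\omega^2=o(s+\tau)$.

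**Step 2: scales.** Put $M=s+\tau+\epsilon$. By (8),
$$\frac{n\alpha_i\mu_i}{2q}(\beta(\xi_i)s_i-\tau)=\sum_{j\ne i}\alpha_js_i\partial_{s_i}\epsilon_{ij}+o(M).\tag{11}$$
Call $i$ *small* if $s_i=o(M)$, and *large* if $s_i\asymp M$. Treat the small indices in increasing order of $s_i$. Induction using (4) and (11) gives
$$\tau+\sum_{j\ne i}\epsilon_{ij}=o(M)\quad\text{for every small }i.\tag{12}$$
Hence some index is large, and $M\asymp s$. For large $i$, the right side of (11) is at least $-o(s)$. So $x_i\in C_-$.

**Step 3: nearby bubbles.** Suppose that $1$ and $2$ are large, $D=d(\xi_1,\xi_2)^2\to0$, and $\|v\|^2=o(\kappa)$. We claim that for some $b_1,b_2>0$,
$$\big(b_1\operatorname{Hess}f(\ell_{x_1},\ell_{x_1})+o(1)\big)D^2=(b_2+o(1))\kappa.\tag{13}$$

Note that $\kappa\asymp\epsilon_{12}=O(s)=o(D)$. Rescale around $\xi_1$. For each finite limit $g$ of rescaled centres, choose a cutoff $\chi_g$ isolating $g$. Let $\pi_g$ be the probability measure proportional to $\chi_gu^p$. After rescaling, $\pi_g$ concentrates at $g$.

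Let $Y_g$ be the $\pi_g$-mean of the unscaled coordinates $Y=(z,t)$. Taylor's formula gives
$$\int Xf\,d\pi_g=Xf(\xi_1)+(\operatorname{Hess}f(x_1)+o(1))(Y_g,X)+O\Big(\int|Y|^2d\pi_g\Big).\tag{14}$$
If $X$ is horizontal at $\xi_1$, Lemma 2(a) bounds the left side by $C\kappa/\sqrt D=o(\sqrt D)$. Subtract (14) for $g$ and for the origin. Nondegeneracy on $H$ shows that every $g$ lies on the $t$-axis. Consequently $\int|Y|^2d\pi_g=o(D)$, and Lemma 2(b) applies.

Let $g$ and $g'$ be the highest and lowest limits of large centres. They are distinct. Put $W=Y_g-Y_{g'}$, so that $\theta(W)=(b_1+o(1))D$ with $b_1>0$. The double sum in Lemma 2(b) is negative at $g$ and positive at $g'$. Therefore, for some $b_2>0$ and every $X$,
$$(\operatorname{Hess}f(x_1)+o(1))(W,X)=\frac\kappa D\big(b_2\theta(X)+o(1)\big)+o(D).$$
Horizontal $X$ give $|W|=O(D)+o(\kappa/D)$. Taking $X(x_1)=\ell_{x_1}$ now gives (13).

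**Step 4: proof of (a).** Suppose $\epsilon\asymp s$. By (12), $\epsilon$ is attained by two large indices. For this pair, $\kappa\asymp s$, $D\asymp s^{1-1/n}$ and $\|v\|^2=o(\kappa)$. If $n\ge3$, then $D^2=o(\kappa)$, contradicting (13). If $n=2$, then (13) makes the limit point vertical, contradicting (N).

So $\epsilon=o(s)$. Now (11) for a large index gives $\tau\asymp s$, and (12) shows that no index is small.

**Step 5: proof of (b).** Let $r=\max|\xi_i-x_i|$. If the $x_i$ are distinct, let $D$ be a small constant. Otherwise let $D=\min_{i\ne j}d(\xi_i,\xi_j)^2$. In both cases $\epsilon=O(\kappa)$, and (6) gives
$$\|v\|^2\le C(\tau^2+\tau r^2)+o(\kappa).$$
Since $f$ is Morse, Lemma 2(a) and (c) give $r\le C(\tau+(\kappa+\|v\|^2)/D)$. As $\tau=o(D)$, this implies
$$r\le C(\tau+\kappa/D).$$
If the $x_i$ are distinct, it follows that $r=O(\tau)$.

Otherwise $\tau\ll D\le2r$, so $r\le C\kappa/D$ and $\kappa\ge cD^2\gg\tau^2$. Since $\kappa=o(\tau)$, also $\tau r^2\le C\tau\kappa^2/D^2=o(\kappa)$. Hence Step 3 applies to the closest pair and gives $\kappa\asymp D^2$ at a vertical point. Thus $n\ge3$, $D\asymp\delta$ and $r=O(\delta)$.

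Every pair with $x_i=x_j$ now has $d(\xi_i,\xi_j)^2\asymp\delta$. Step 3 applies to each such pair and shows that $x_i$ is vertical. Moreover
$$d(\xi_i,\xi_j)^2=\delta|t_i-t_j|+O(\delta^2),\tag{15}$$
so $|t_i-t_j|\ge c$.

In both cases $\omega=O(\tau)$ and $\epsilon=O(\delta^2)$. Equations (7) and (8) give $\hat\alpha_i\to0$ and $\hat s_i\to0$. $\square$

## 5. The reduced energy

Fix an admissible word, and put $\Phi(\lambda)=J(\bar u(\lambda)+v(\lambda))$.

**Proposition 4.** *As $\tau\to0$, we have $\delta^{-2}\nabla\Phi\to\nabla\Psi$ locally uniformly on $\Omega_{\mathbf x}$, where*
$$\Psi=\sum_i\Big(-\frac{\hat\alpha_i^2}n+b_{x_i}\hat s_i^2-b'_{x_i}\operatorname{Hess}f(x_i)(y_i,y_i)\Big)-\sum_{i<j,\ x_i=x_j}b''_{x_i}|t_i-t_j|^{-n}$$
*and all constants $b_x,b'_x,b''_x$ are positive.*

*Proof.* On compact sets, $\omega=O(\tau)$, $\epsilon=O(\delta^2)$ and $\|v\|=o(\delta)$. Also $J'(u)=\sum Z_j$, with $Z_j\in E_{U_j}$ and $\|Z_j\|=O(\delta)$.

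Differentiate the constraint $v\perp E$. The variation of $v$ contributes nothing to $\partial_{\alpha_i}\Phi$, and it contributes $O(\delta^2)$ to $s_i\partial_{s_i}\Phi$. So (7) and (8) give the asserted derivatives in $\hat\alpha_i$ and $\hat s_i$.

Now move $\xi_i$ along $X$. Then $\dot U_i=-XU_i$, $\langle\dot v,Z_i\rangle=\langle v,XZ_i\rangle$, and $\langle\dot v,Z_j\rangle=0$ for $j\ne i$. By (2),
$$\dot\Phi=\int u\,XLZ_i+O(\delta\epsilon/\tau).$$
Choose a cutoff $\chi$ isolating $\xi_i$, with $D=\delta$ if $x_i$ is repeated and $D$ constant otherwise. Then $\kappa=O(\delta^2)$. We have $-J'(u)[\chi Xu]=\int uX(\chi\sum LZ_j)$. Hence
$$|\dot\Phi+J'(u)[\chi Xu]|\le C\frac\delta\tau\Big(\epsilon+\sum_j\int_{d(\cdot,\xi_j)\ge c\sqrt D}|u|U_j^{q-1}\Big)\le C\frac{\delta^3}\tau=o(\delta).$$
Here we used that $U_j$ has $L^q$ norm $O(\sqrt\kappa)$ on the indicated set.

Lemma 2 and (15) now give
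$$\dot\Phi=-\delta\Big(2b'_{x_i}\operatorname{Hess}f(y_i,X)+b''_{x_i}\theta(X)\sum_{j\ne i,\ x_j=x_i}\partial_{t_i}|t_i-t_j|^{-n}+o(1)\Big).$$
This is the assertion for $y_i$. $\square$

Choose Hessian-orthogonal splittings $T_xS=T_x^-\oplus T_x^+$ on which $-\operatorname{Hess}f$ is negative and positive definite, respectively. Then $\dim T_x^-=\iota(x)$. At vertical points choose $\ell_x\in T_x^-$, so that $T_x^+\subset H_x$.

With $\lambda^-=(\hat\alpha_i,y_i^-)_i$ and $\lambda^+=(\hat s_i,y_i^+)_i$, we have
$$\Psi=\Psi^-(\lambda^-)+\Psi^+(\lambda^+).$$
Here $\Psi^+$ is a positive definite quadratic form. The function $\Psi^-$ has negative definite Hessian on a convex domain, and it tends to $-\infty$ at the boundary and at infinity. So **$\Psi$ has exactly one critical point $\lambda_*$, nondegenerate and of index $|\mathbf x|$.**

In particular, for $n\ge3$ the subcritical equation has solutions with any number of bubbles clustering at one vertical point of $C_-$. In the Riemannian problem, blow-up with bounded energy and zero weak limit produces no clusters [MM].

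## 6. The algebra of sublevel sets

All homology has coefficients in $\mathbb F_2$. In this section we fix $\Lambda$ and make two assumptions:

- Equation (1) has no solution of energy at most $\Lambda$.
- Distinct words have distinct weights.

We fix $\eta>0$ small, in particular smaller than a quarter of the gaps between the weights below $\Lambda$. We then take $\tau>0$ small. All levels considered are below $\Lambda$.

Critical points of $J$ with $J\le\Lambda$ converge weakly to $0$ as $\tau\to0$. By Propositions 3 and 4, the nonzero ones have the form $\bar u(\lambda)+v(\lambda)$ for an admissible word $\mathbf x$, with $\lambda\to\lambda_*$ and $J\to w(\mathbf x)$. The empty word corresponds to the nondegenerate minimum $u=0$.

**Lemma 5.** *For admissible $\mathbf x$, the homology of the pair $(\{J<w(\mathbf x)+\eta\},\{J<w(\mathbf x)-\eta\})$ is one-dimensional and lies in degree $|\mathbf x|$.*

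*Proof.* Use the coordinates $(\lambda,v)$. Add to $J$ the function
$$\chi_1(\lambda)\,\chi_2(\|v\|/\delta)\,\big(\delta^2\Psi(\lambda)-\delta^2\Psi(\lambda_*)+\Phi(\lambda_*)-\Phi(\lambda)\big).$$
Here $\chi_1$ has compact support in $\Omega_{\mathbf x}$ and equals $1$ near $\lambda_*$. The function $\chi_2$ equals $1$ on $[0,\frac12]$ and vanishes beyond $1$. The two sublevel sets do not change.

Where $\delta/2\le\|v\|\le\delta$, the derivative of $J$ along $v-v(\lambda)$ is at least $c\delta^2$. The derivative of the added term is $o(\delta^2)$, so there is no critical point there.

Where $\|v\|<\delta/2$, the added term depends only on $\lambda$. After division by $\delta^2$ and up to a constant, the new reduced function is $C^1$-close to $\Psi$ and equals $\Psi$ near $\lambda_*$.

So the modified functional has exactly one critical point between the two levels, nondegenerate of index $|\mathbf x|$. Convexity in $v$ preserves the Palais–Smale condition. Morse theory [Ch] gives the result. $\square$

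### The product

Let $\mathcal P=\{u\in\mathcal H:u\ge0\}$ and $\mathcal P^c=\mathcal P\cap\{J<c\}$. The homotopy $u_+-tu_-$ retracts $\{J<c\}$ onto $\mathcal P^c$.

The operation $u\oplus v=\sqrt{u^2+v^2}$ makes $\mathcal P$ a commutative topological monoid. Its continuity follows from the chain rule and dominated convergence. Moreover
$$J(u)+J(v)-J(u\oplus v)=\frac2{n^2}\int\frac{|u\nabla_bv-v\nabla_bu|^2}{u^2+v^2}+\frac1p\int f\big((u^2+v^2)^{p/2}-u^p-v^p\big),\tag{16}$$
and both terms on the right are nonnegative.

The set $\mathcal I=\{u\in\mathcal P:\int fu^p>R_0\}$ is an ideal of this monoid. For large $R_0$, the function $J$ decreases along rays in $\mathcal P^\Lambda\cap\mathcal I$. So $\mathcal P^c\cap\mathcal I$ meets each ray in a half-line and is contractible. Using normalized singular chains, put
$$\mathcal A^c=C_*(\mathcal P^c,\mathcal P^c\cap\mathcal I)\subset\mathcal A=C_*(\mathcal P,\mathcal I).$$
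Then $H_*(\mathcal A^c)=\tilde H_*(\mathcal P^c)$, and this vanishes for $c<0$.

For $u\in\mathcal P\setminus\{0\}$, let
$$I(u)=\max_{t>0}J(tu)=\Big(\frac12-\frac1p\Big)\Big(\frac{\|u\|^p}{\int fu^p}\Big)^{2/(p-2)}.$$
For $c>0$, the set $\mathcal P^c$ is the union of the contractible open sets $\{\max_{t\le1}J(tu)<c\}$ and $\{u\ne0:\max_{t\ge1}J(tu)<c\}$. Their intersection is $\{I<c\}$. By Mayer–Vietoris, taking the rays through a chain gives natural isomorphisms
$$\tilde H_j(\{I<c\})\cong H_{j+1}(\mathcal A^c).\tag{17}$$

The shuffle product and $\oplus$ make $\mathcal A$ a commutative differential graded algebra. Its unit $1$ is the point $u=0$. By Cartan's construction [Ca] (see also [Dw]), $e^2=0$ in positive degrees, and chains of degree at least $2$ have divided powers satisfying
$$\gamma_k(e+e')=\sum_i\gamma_i(e)\gamma_{k-i}(e'),\quad\gamma_k(e)\gamma_l(e)=\tbinom{k+l}k\gamma_{k+l}(e),\quad\partial\gamma_k(e)=\partial e\cdot\gamma_{k-1}(e).$$
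Concretely, $\gamma_k(e)$ contains one simplex from each permutation orbit in the shuffle triangulation of $e\times\dots\times e$. The boundary formula holds because permutations act freely on simplices of codimension $0$ and $1$. By (16),
$$\mathcal A^c\mathcal A^{c'}\subset\mathcal A^{c+c'},\qquad\gamma_k(\mathcal A^c)\subset\mathcal A^{kc}.$$

We also need the following fact:
$$e\in\mathcal A^c,\ \deg e\ge3\quad\Longrightarrow\quad\gamma_2(\partial e)\text{ is a boundary in }\mathcal A^{2c}.\tag{18}$$
Indeed, by the Dold–Kan correspondence, $e$ and $\partial e$ define a map from a contractible simplicial vector space. Its symmetric square is contractible [Do], and $\gamma_2(\partial e)$ is the image of a cycle in that square.

### Generators

For $x\in C_-$ put
$$\alpha_x=f(x)^{-n/2},\qquad s_x=\tau/\beta(x),\qquad c_x=J(\alpha_xU_{x,s_x}),\qquad c_{\mathbf x}=\sum c_{x_i}.$$
The operator $f\mapsto\int fU_{\xi,s_x}^p$ commutes with rotations. So this integral differs from $f(\xi)$ by $O(\tau|\log\tau|)$ in every $C^k$ norm. For small $y\in T_x^-$ and $\alpha\ge0$, Taylor's formula gives
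$$J(\alpha U_{\exp_xy,s_x})\le c_x-c\varrho^2+C\varrho\,\tau|\log\tau|,\qquad\varrho=|\alpha-\alpha_x|+|y|.\tag{19}$$

By (5), $J(\bar u)=\sum J(V_i)+O(\epsilon)$. With Proposition 4 for single letters, this gives a constant $K>1$ such that
$$|\Phi(\lambda_*)-c_{\mathbf x}|\le(K-1)\delta^2$$
for all admissible words under consideration. The critical values belonging to $\mathbf x$ therefore lie strictly between $c_{\mathbf x}\pm K\delta^2$.

Let $B_x$ be the disc $\{\varrho\le R\delta\}$ in (19), regarded as a chain, with $R$ large and fixed. Call a chain $e_x$ a *generator* if
$$e_x-B_x\in\mathcal A^{c_x-2K\delta^2},\qquad\partial e_x\in\mathcal A^{w(x)-\eta}.$$
It has degree $\iota(x)+1$. By (19), the rays over a small fixed disc in $T_x^-$ form a generator. If $x$ occurs $N_x$ times in an admissible word $\mathbf x$, put
$$e_{\mathbf x}=\prod_x\gamma_{N_x}(e_x),\qquad\gamma_0=1,\quad\gamma_1=\mathrm{id}.$$

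**Proposition 6.** *For any choice of generators and any admissible $\mathbf x$, the chain $e_{\mathbf x}$ represents the nonzero class of Lemma 5.*

*Proof.* We may compute that group between the levels $c_{\mathbf x}\pm K\delta^2$. There $e_{\mathbf x}$ is a relative cycle. By the addition formula it is equivalent to $\prod\gamma_{N_x}(B_x)$. This is the fundamental chain of a product of symmetric powers of discs, mapped by $(V_i)\mapsto\bigoplus V_i$.

Consider the slice
$$\Sigma=\{\bar u(\lambda)+v:\ \lambda^-=\lambda_*^-,\ |\lambda^+|\le K',\ v\perp E,\ \|v\|\le r_0/2\}.$$
By Lemma 1 and Proposition 4, $J>c_{\mathbf x}-K\delta^2$ on $\Sigma$. If $K'$ is large, then $J>c_{\mathbf x}+K\delta^2$ on its edge. So intersection number mod $2$ with $\Sigma$ is a linear form on our relative homology group. We show that it equals $1$ on our chain.

For $V_1,V_2$ in the same disc $B_x$, we have
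$$J(V_1)+J(V_2)-J(V_1\oplus V_2)\ge c\Big(\frac\tau{\tau+d(\xi_1,\xi_2)^2}\Big)^n.\tag{20}$$
To see this, argue along sequences. If $d^2=O(\tau)$, the second term of (16) is bounded below. If $d^2\gg\tau$, rescale with $D=d^2$. The first term, divided by $\kappa$, has lower limit at least a positive multiple of
$$\int\frac{|\Gamma_1\nabla_b\Gamma_2-\Gamma_2\nabla_b\Gamma_1|^2}{\Gamma_1^2+\Gamma_2^2}>0,$$
where $\Gamma_1,\Gamma_2$ are fundamental solutions with distinct poles.

By (15), (19) and (20), our chain lies below $c_{\mathbf x}-K\delta^2$ except where every $V_i$ is interior to its disc and $|t_i-t_j|>c'$ for repeated points. Ordering the $t_i$ identifies this region with a fixed, relatively compact, convex open set $O$ of parameters $\lambda^-$. For large $R$ and small $c'$, it contains $\lambda_*^-$.

On $\bar O$ put $u=\bigoplus V_i$. Then $V_i\le u\le\bar u$ and $\|u\|^2\le\sum\alpha_i^2$. Hence $\langle u,V_i\rangle\ge\alpha_i^2$, and so $\|u-\bar u\|^2=O(\epsilon)$. Since $0\le\bar u-u\le\sum_{j\ne i}V_j$ for each $i$, (2) also gives
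$$\|\operatorname{pr}_E(u-\bar u)\|=O(\epsilon)=O(\delta^2).$$
By modulation, the parameters of $u$ are $(\lambda^-,0)+o(1)$, uniformly on $\bar O$. The intersection number is thus the degree at $\lambda_*^-$ of a map close to the identity. It equals $1$. $\square$

Let $\mathcal D^c$ be the span of the admissible monomials $e_{\mathbf x}$ of weight less than $c$, including $1$. These monomials are linearly independent by Proposition 6. The *weight* of a nonzero element is the largest weight of its monomials.

**Corollary 7.** *The generators can be chosen so that $\partial e_x\in\mathcal D^{w(x)}$ for every $x$. For any such choice, $\mathcal D^c$ is a subcomplex, and $\mathcal D^c\subset\mathcal A^c$ is a homology isomorphism whenever $c$ is at distance at least $\eta$ from the weights.*

*Proof.* Use induction on the weight. A product of admissible monomials is an admissible monomial or zero. So the Leibniz rules make $\mathcal D^c$ a subcomplex once the boundaries of its letters lie in it. Lemma 5, Proposition 6 and the five lemma then give the isomorphism.

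When a new letter $x$ is reached, $\partial e_x$ is homologous in $\mathcal A^{w(x)-\eta}$ to an element of $\mathcal D^{w(x)}$. Add the corresponding chain to $e_x$. $\square$

Let $o$ be the maximum point of $f$. We take $e_o$ to be the ray through its bubble, so that $\partial e_o=1$.

## 7. Proofs of the theorems

Suppose that (1) has no solution of energy at most $\Lambda=3\max w$. By Proposition 3(a) with $\tau=0$, the same holds for all functions sufficiently $C^\infty$-close to $f$.

Add small constants to $f$ near its critical points, so that the critical values of $w$ become rationally independent. This preserves (N) and all the counts. The inequalities used below are strict for the original $f$, because $w(x)<\rho w_0$ on $C_-$. So they are preserved too. Section 6 now applies, and $\eta$ may be as small as we wish.

We shall use the Kazdan–Warner identity [Cg]: a solution of (1) satisfies $\int(Yf)u^q=0$ for every infinitesimal CR automorphism $Y$. One such field is $Y_0=(0,\dots,0,1)-\zeta_{n+1}\zeta$.

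**Lemma 8.** *If $c>w_0$ and $\rho c<c'<\Lambda$, then $H_*(\mathcal A^c)\to H_*(\mathcal A^{c'})$ is zero for small $\tau$.*

*Proof.* Let $g=\max f+b(1+\operatorname{Re}\zeta_{n+1})$ with $b>0$ small. Since $Y_0g\ge0$ and $Y_0g\not\equiv0$, the function $g$ is not realizable. Its only admissible words are the empty word and its maximum point. By Corollary 7 and (17), the set $\{I_g<c\}$ is acyclic. For small $b$ and $\tau$, the formula for $I$ gives
$$\{I_f<c\}\subset\{I_g<c\}\subset\{I_f<c'\}.\qquad\square$$

### The pairing

In Theorems A and B, we have $w(x)<w_0+w_1$ for all $x\in C_-$. Since $o$ cannot be repeated, every admissible word with at least two letters has weight at least $w_0+w_1$. So $1$ and the $e_x$ span a subcomplex.

Apply Gaussian elimination in order of weight, as in Barannikov's canonical form [Ba]. This adds generators of lower weight to each $e_x$. Afterwards $C_-\setminus\{o\}$ splits into:

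- *pairs* $(x,y)$, with $\partial e_y=e_x$, $\iota(y)=\iota(x)+1$ and $w(y)>w(x)$;
- *unpaired* points $x$, with $\partial e_x=0$.

Let $k_j$ count the pairs with $\iota(x)=j$, and let $l_j$ count the unpaired points with $\iota=j$. Then
$$m_j=\delta_{j0}+k_{j-1}+k_j+l_j.\tag{21}$$

The monomials without $e_o$ span a subcomplex $\mathcal D'$. For $e\in\mathcal D'$ we have $\partial(e_oe)=e+e_o\partial e$. This gives the following principle.

**(P)** Let $e\in\mathcal D'$ be a monomial cycle that occurs in the boundary of no monomial of $\mathcal D'$. Then every element of $\mathcal D^\Lambda$ with boundary $e$ contains $e_oe$. So it has weight at least $w(e)+w_0$.

**In every pair, $y$ is vertical.** Suppose not. The cycle $e_xe_y$ could occur only in the boundary of $\gamma_2(e_y)$, which is not admissible. So (P) applies to $e_xe_y$. But in the full complex,
$$e_xe_y=\partial\gamma_2(e_y),\qquad\gamma_2(e_y)\in\mathcal A^{2w(y)+\eta}.$$
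Corollary 7 and (P) give $2w(y)\ge w(x)+w(y)+w_0$. Thus $w(y)\ge w_1+w_0$, a contradiction. We conclude that
$$0\le k_j\le\nu_{j+1}.\tag{22}$$

### Proof of Theorem A

Let $\rho\le\frac{1+\sqrt5}2$. Then $(\rho-1)w(x)<\rho(\rho-1)w_0\le w_0$ for all $x\in C_-$. If $x$ were unpaired, Lemma 8 would make $e_x$ a boundary below $w(x)+w_0$, contradicting (P). So all $l_j$ vanish, and (21) and (22) contradict the hypothesis.

Now let $\rho\le\frac32$, and suppose that the lower point $x$ of a pair $(x,y)$ is vertical. Within $\mathcal D'$, the admissible cycle $\gamma_2(e_x)$ could occur only in $\partial(e_xe_y)=e_x^2=0$. So (P) applies to it. By (18), it bounds in $\mathcal A^{2w(y)+\eta}$. Hence $2w(y)\ge2w(x)+w_0$, which is impossible when $\rho\le\frac32$. The vertical points are therefore exactly the upper points of the pairs, and $k_j=\nu_{j+1}$.

Finally let $\rho<2$, suppose that the original $f$ is not realizable, and take $c$ from (★). Fix $\max w<c_1<c<c_2<2w_0$, and keep the perturbation of $f$ small compared with these gaps.

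The quotient $Q_\tau(u)=\|u\|/\|u\|_{L^p(f/\int f)}$ has the same sublevel sets as $I$, and it is nondecreasing in $\tau$. Let $b_1,b_2$ be its levels corresponding to $c_1,c_2$ at $\tau=0$. For small $\tau>0$, no critical value of $Q_\tau$ lies in $[b_1,b_2]$. The Palais–Smale condition is uniform on compact intervals of positive $\tau$. So
$$\{Q_\tau<b_1\}\subset\{Q_{\tau'}<b_2\}$$
is a homotopy equivalence for $0<\tau'\le\tau$.

Any reduced cycle in the first set can be smoothed. By (★) it then bounds a compact chain, which lies in the second set once $\tau'$ is small. So the first set is acyclic. By (17) and Corollary 7, all $l_j$ vanish, and we conclude as before. $\square$

### Proof of Theorem B

By (21) and (22), it remains to bound $l_j$. Fix $c\in(\max w,w_0+w_1)$. By (17) and Corollary 7,
$$l_j=\dim\tilde H_j(\{I<c\}).$$
Choose a continuous function $s(\xi)\asymp\tau$ equal to $s_x$ near each $x\in C_-$. The map $\xi\mapsto U_{\xi,s(\xi)}$ sends $S$ into $\{I<c\}$, with $I(U_{\xi,s(\xi)})=w(\xi)+o(1)$.

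Filter $S$ by $w$ and the target by $I$. At the level of a point of $C_-$, the map induces an isomorphism on relative homology, because the rays over the unstable disc form a generator. At the level of a point of $C_+$, the relative homology of the target vanishes. So the $j$-th homology of the mapping cone has dimension at most $m_{j-1}^+$.

For $j\le2n$ we have $\tilde H_j(S)=0$, and the exact sequence of the cone gives $l_j\le m^+_{j-1}$. Also $l_{2n+1}\le m_{2n+1}=0$. $\square$

### Proof of Theorem C

Here all admissible monomials are square-free. Choose a letter $y$ with $\partial e_y\ne0$ that minimizes
$$r=w(y)-\operatorname{weight}(\partial e_y).$$
By the Leibniz rule, $\partial$ lowers the weight of every element by at least $r$.

Suppose $\deg e_y\ge2$. The element $\partial e_y$ does not involve $e_y$, so $e_y\partial e_y$ has weight exactly $2w(y)-r$. It equals $\partial\gamma_2(e_y)$. By Corollary 7, it is the boundary of an element of weight at most $2w(y)$. No admissible word has weight $2w(y)$, so that weight is strictly smaller. Then $\partial$ lowers it by less than $r$, a contradiction.

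Hence $\deg e_y=1$, $\partial e_y=1$, and $r=w(y)\ge w_0$. Thus **a cycle of weight $c$ cannot bound below $c+w_0$.**

In case 1, let $w(x)=w_1$. Then $\partial e_x$ is a cycle in the span of $1$ and $e_o$, so it equals $0$ or $1$. Hence $e_x$ or $e_x+e_o$ is a cycle of weight $w_1$. By Lemma 8 it bounds at every level above $\rho w_1$. Since $\rho w_1<w_1+w_0$, this is a contradiction.

In case 2, take $e_x$ and $e_{x'}$ to be rays. Then $e_x+e_{x'}$ is a cycle of weight $\max(w(x),w(x'))$. It bounds the rays over the bubbles along the given path. That chain lies below $w_0+\max(w(x),w(x'))$, again a contradiction. $\square$

## 8. Vertical points cannot be ignored

Let $n\ge3$ and $b>1$. Modify the example of Section 1 to
$$f_c=b+\operatorname{Re}\zeta_{n+1}+\tfrac c2(\operatorname{Im}\zeta_{n+1})^2.$$
For $c$ slightly larger than $1$, it has the same critical values, Morse indices and signs of $\Delta_bf$ as that example. Its saddle, however, is vertical.

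**Proposition 9.** *For every $\Lambda$, if $c>1$ is close enough to $1$, then (1) with $f=f_c$ has no solution of energy at most $\Lambda$.*

*Proof.* Write $\zeta_{n+1}=A+iB$. Then
$$Y_0f_1=1-A^2+B^2-2AB^2\ge2B^2(1-A)\ge0,$$
so $f_1$ is not realizable. Solutions of bounded energy with $c\to1$ would therefore converge weakly to $0$.

For $n\ge3$, the proof of Proposition 3(a) uses only two properties at the critical points of the limit function: $\Delta_bf\ne0$, and nondegeneracy of $\operatorname{Hess}f|_H$. Both hold for $f_1$. That proposition forces $\tau>0$, a contradiction. $\square$

Taking $b$ large makes $\rho$ arbitrarily close to $1$. So the Malchiodi–Mayer criterion does not transfer to the CR sphere with a bound on the energy, and the numbers $\nu_j$ record a real obstruction. I do not know whether $f_c$ has solutions of very large energy.
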